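\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\nor}[1]{\left\Vert #1 \right\Vert}
\newcommand{\dom}{D^{1,2}(\R^N)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry breaking for critical NLS with singular potentials]{A short proof of symmetry breaking for critical Schr\"odinger equations with singular electromagnetic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Abatangelo and Terracini on the critical Schr\"odinger equation with a homogeneous or Aharonov--Bohm magnetic potential in dimension $N\geq4$. Besides a biradial solution, there are solutions invariant under only finitely many rotations of the first two variables, and this can be arranged for the modulus as well. The proof uses no bubbles and no asymptotic expansions, and it works for every negative Hardy coefficient.
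\end{abstract}

\maketitle

\section{Introduction}

A charged quantum particle moving in a magnetic potential $\A$ and an electric potential $V$ is governed by the operator $(i\nabla-\A)^2+V$. If $\A$ and $V$ are homogeneous of degrees $-1$ and $-2$, this operator scales like the Laplacian, and the power nonlinearity compatible with the scaling is the critical one. This leads to the equation
\begin{equation}\label{eq}
\Big(i\nabla-\frac{A(x/\abs x)}{\abs x}\Big)^2u-\frac{a}{\abs x^2}\,u=\abs u^{2^*-2}u\qquad\text{in }\R^N\setminus\{0\},
\end{equation}
where $2^*=2N/(N-2)$, $a<0$ is a constant and $A:\mathbb S^{N-1}\to\R^N$ is bounded and measurable. Throughout, $N\geq4$ and $x=(z,y)\in\C\times\R^{N-2}$. As in \cite[Section 4]{AT}, the potential is required to be compatible with the rotations of the two blocks of variables:
\begin{equation}\label{equiv}
A(g\omega)=gA(\omega)\qquad\text{for all }\omega\in\mathbb S^{N-1},\ g\in SO(2)\times SO(N-2).
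\end{equation}
We also treat the Aharonov--Bohm potential of an infinitely thin solenoid with flux $\alpha\in\R$. The corresponding equation \cite[Section 5]{AT} is
\begin{equation}\label{eqAB}
\Big(i\nabla-\alpha\frac{(iz,0)}{\abs z^2}\Big)^2u-\frac{a}{\abs z^2}\,u=\abs u^{2^*-2}u\qquad\text{in }\{z\neq0\}.
\end{equation}

The variational study of magnetic nonlinear Schr\"odinger equations goes back to \cite{EL}. Equation \eqref{eq} with $A=0$ is studied in \cite{Ter,MW}, and \eqref{eqAB} with $N=3$, $a=0$ in \cite{CS10}. The main theorem of Abatangelo and Terracini \cite[Theorem 1.1]{AT} asserts that, for $a$ below some $a^*<0$, there are two solutions: a rotationally symmetric one, and one which is invariant only under a discrete group of rotations of $z$. Their argument rests on a profile decomposition and on interaction estimates for many Sobolev extremals placed on a large circle. Clapp and Szulkin \cite{CS13} later obtained the solutions of the form $\e^{ik\arg z}v(\abs z,\abs y)$ much more simply, and for all $a<0$. They point out that the symmetry breaking part of \cite{AT} does not follow from their results.

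We prove the theorem in the following form, in which no threshold $a^*$ is needed.

\begin{thm}\label{main}
Let $N\geq4$, let $a<0$, and assume \eqref{equiv}. Then \eqref{eq} has the following nontrivial solutions in $\dom$.
\begin{enumerate}
\item[(i)] A biradial solution $u=u(\abs z,\abs y)$. It can be taken radial if $A$ is equivariant under all of $SO(N)$, for instance if $A=0$.
\item[(ii)] For every $k\geq1$, a solution which is invariant under $\Z_k\times SO(N-2)$ and under no rotation of $z$ outside $\Z_k$.
\item[(iii)] For every large $k$, a solution $u$ which is invariant under the group $\Z_k$ of rotations of $z$, and whose modulus $\abs u$ is invariant under only finitely many rotations of $z$.
\end{enumerate}
Equation \eqref{eqAB} likewise has a biradial solution and solutions as in {\rm(ii)} and {\rm(iii)}.
\end{thm}

Two comments relate this statement to that of \cite{AT}. First, the symmetric solution is called radial in the statement there, but the one constructed is biradial, and in general nothing more is true. For $A(\omega)=(-\omega_2,\omega_1,0)$, the operator in \eqref{eq} acts on radial functions as $-\Delta+\abs z^2\abs x^{-4}-a\abs x^{-2}$. A radial solution would make $\abs z^2u$ radial, so it must vanish.

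Second, (i) and (ii) already give the two solutions in the statement of \cite{AT}, within the symmetry classes used there, and they are contained in \cite{CS13}. In (ii), however, only the phase breaks the symmetry. The substantial part is (iii), where the loss of symmetry cannot be undone by a change of gauge. The solutions in (iii) are not $SO(N-2)$-invariant, a property that the statement of \cite{AT} does not ask for. We do not claim that a single solution has both this invariance and the property in (iii); see Remark \ref{rem}.

All the solutions minimize the Rayleigh quotient in a class of symmetric functions. For (iii) we split $y=(w,t)\in\C\times\R^{N-4}$ and use the functions such that
\begin{equation}\label{Xk}
u(\e^{is}z,\e^{is}w,Rt)=u(z,w,t),\qquad u(\e^{i\pi/k}z,w,t)=-u(z,w,t)
\end{equation}
for all $s\in\R$ and $R\in O(N-4)$; the variable $t$ is absent if $N=4$. The first condition provides compactness. The second makes both potentials negligible when $k$ is large. If $\abs u$ does not depend on $\arg z$, then replacing $u$ by $\abs u\cos k(\arg z-\arg w)$ lowers the Sobolev quotient by a factor depending only on $N$. Such a function therefore cannot be a minimizer.

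Several ingredients are borrowed. The use of infinite orbits to restore compactness is classical \cite{Ding}, and for the present equations it is due to \cite{CS10,CS13}. Sign-reversing symmetries go back to \cite{BW}. They are combined with a circle action on $\C^2$ in \cite{Clapp,CFS,Che}, where the groups are of the same kind as in \eqref{Xk}. For $N=5$ such groups have finite orbits, and that dimension is left out of the corresponding weighted case in \cite{Che}. We handle it with the device of bisecting and reflecting a function, familiar from \cite{Lopes}. The advantage of a real function with zeros over one of constant modulus also appears for magnetic rings at half-integer flux \cite{DELL}. What we add is the comparison argument of Sections \ref{sec:sym} and \ref{sec:break}.

Section \ref{sec:var} sets up a framework covering both equations, and Section \ref{sec:att} proves a criterion for the existence of minimizers. Section \ref{sec:sym} applies it to the three symmetry classes. Section \ref{sec:AB} checks that the Aharonov--Bohm potential fits the framework, and Section \ref{sec:break} completes the proof.

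\section{Variational setting}\label{sec:var}

We write $q=2^*$ and $\dom=\{u\in L^q(\R^N,\C):\nabla u\in L^2\}$. Let $d(x)$ be either $\abs x$ or $\abs z$. Let $\A$ be a measurable vector field, homogeneous of degree $-1$, such that
\begin{equation}\label{hyp}
\abs{\A}\leq \frac Md,\qquad \A(gx)=g\A(x)\quad\text{for } g\in SO(2)\times SO(N-2).
\end{equation}
Equation \eqref{eq} corresponds to $d=\abs x$ and $\A=A(x/\abs x)/\abs x$.

If $N\geq5$, the equivariance in \eqref{hyp} extends to $SO(2)\times O(N-2)$. Indeed, the stabilizer of $y\neq0$ in $SO(N-2)$ fixes only the multiples of $y$, so $\A$ has the form $(A'(z,\abs y),\,b(z,\abs y)\,y)$.

On $\HH=\{u\in\dom: u/d\in L^2\}$ we consider the quadratic form
$$
Q(u)=\int_{\R^N}\abs{(i\nabla-\A)u}^2+\abs a\int_{\R^N}\frac{\abs u^2}{d^2}.
$$
For $d=\abs x$, Hardy's inequality gives $\HH=\dom$. Since $\abs{\A u}\leq M\abs u/d$ and $a\neq0$, we have
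\begin{equation}\label{norm}
C^{-1}Q(u)\leq\int_{\R^N}\Big(\abs{\nabla u}^2+\frac{\abs u^2}{d^2}\Big)\leq C\,Q(u).
\end{equation}
Thus $Q^{1/2}$ is a Hilbert norm on $\HH$. Both $Q$ and $\nor{\cdot}_q$ are preserved by the dilations $u\mapsto\lambda^{(N-2)/2}u(\lambda\,\cdot)$.

Let $G\subset O(N)$ be a compact group such that $d(gx)=d(x)$ and $\A(gx)=g\A(x)$ for $g\in G$. Let $\chi:G\to\mathbb S^1$ be a continuous homomorphism. We set
$$
X=\{u\in\HH: u\circ g=\chi(g)u\ \text{ for all }g\in G\},\qquad
S_X=\inf_{u\in X\setminus\{0\}}\frac{Q(u)}{\nor u_q^2},
$$
always assuming $X\neq\{0\}$. By \eqref{norm} and Sobolev's inequality, $S_X>0$.

Minimizers give solutions, by symmetric criticality \cite{Pal}. Explicitly, the maps $u\mapsto\overline{\chi(g)}\,u\circ g$ preserve $Q$ and $\nor\cdot_q$, and $X$ is their fixed space. The gradient of the quotient at a minimizer is therefore both in $X$ and orthogonal to $X$, so it vanishes. A positive multiple of the minimizer is then a weak solution of
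\begin{equation}\label{eqgen}
(i\nabla-\A)^2u-\frac a{d^2}\,u=\abs u^{q-2}u\qquad\text{in }\{d>0\}.
\end{equation}

\section{Attaining the infimum}\label{sec:att}

We use two textbook facts about a bounded sequence $u_j$ in $\dom$ which converges to $u$ weakly and almost everywhere.
\begin{itemize}
\item The Brezis--Lieb lemma \cite{BL}: $\nor{u_j}_q^q=\nor u_q^q+\nor{u_j-u}_q^q+o(1)$.
\item Lions' lemma \cite[Lemma I.1]{Lions}: if $u=0$ and the measures $\abs{u_j}^q\,dx$ converge weakly$^*$ to $\nu$, then $\nu$ is a sum of at most countably many point masses.
\end{itemize}

\begin{thm}\label{attained}
Suppose that there are a number $S'>S_X$ and an open set $U$, containing every finite $G$-orbit other than $\{0\}$, such that
\begin{equation}\label{gap}
Q(u)\geq S'\nor u_q^2\qquad\text{for all $u\in X$ with compact support in $U$.}
\end{equation}
Then $S_X$ is attained. In particular (take $U=\emptyset$), it is attained if every $x\neq0$ has an infinite orbit.
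\end{thm}

\begin{proof}
Take $u_j\in X$ with $\nor{u_j}_q=1$ and $Q(u_j)\to S_X$. On the annuli $\Omega_l=\{2^l\leq\abs x\leq2^{l+1}\}$, $l\in\Z$, Sobolev's inequality reads
$$
\nor u^2_{L^q(\Omega_l)}\leq C\int_{\Omega_l}\Big(\abs{\nabla u}^2+\frac{\abs u^2}{\abs x^2}\Big),
$$
and by scaling $C$ does not depend on $l$. Since $d\leq\abs x$, \eqref{norm} gives
$$
1=\sum_l\nor{u_j}^q_{L^q(\Omega_l)}\leq C\,Q(u_j)\,\sup_l\nor{u_j}^{q-2}_{L^q(\Omega_l)}.
$$
After dilating each $u_j$ we may therefore assume $\int_{\Omega_0}\abs{u_j}^q\geq c>0$. Along a subsequence, $u_j\to u\in X$ weakly in $\HH$, strongly in $L^2_{\rm loc}$ and almost everywhere, and $\abs{u_j}^q\,dx$ converges weakly$^*$ to a finite $G$-invariant measure $\nu$. As $\Omega_0$ is compact, $\nu(\Omega_0)\geq c$.

Suppose $u=0$. By Lions' lemma $\nu$ has an atom $x_0\in\Omega_0$. All points of the orbit $Gx_0$ carry the same mass, so this orbit is finite and lies in $U$. (If there are no such orbits, this is already a contradiction.) Choose a real $G$-invariant Lipschitz function $\eta$, compactly supported in $U$, with $\eta(x_0)=\pi/2$. The functions $u_j'=u_j\sin\eta$ and $u_j''=u_j\cos\eta$ belong to $X$. Expanding the squares, we find
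$$
Q(u_j')+Q(u_j'')=Q(u_j)+\int_{\R^N}\abs{\nabla\eta}^2\abs{u_j}^2=S_X+o(1).
$$
Also $\nor{u_j'}_q^2+\nor{u_j''}_q^2\geq\nor{u_j}_q^2=1$, by the triangle inequality in $L^{q/2}$. Hence \eqref{gap} yields
$$
S_X+o(1)\geq S'\nor{u_j'}_q^2+S_X\nor{u_j''}_q^2\geq S_X+(S'-S_X)\nor{u_j'}_q^2 .
$$
This is impossible, because $\lim\nor{u_j'}_q^q\geq\nu(\{x_0\})>0$.

So $m=\nor u_q^q\in(0,1]$. By weak convergence and the Brezis--Lieb lemma,
$$
S_X=Q(u)+\lim Q(u_j-u)\geq S_X\big(m^{2/q}+(1-m)^{2/q}\big).
$$
Since $2/q<1$, this forces $m=1$. As $Q(u)\leq S_X$, $u$ is a minimizer.
\end{proof}

\section{Symmetry of solutions}\label{sec:sym}

We write $\theta=\arg z$ and $\varphi=\arg w$.

\begin{prop}\label{biradial}
For every integer $k\geq0$, equation \eqref{eqgen} has a nontrivial solution of the form $\e^{ik\theta}v(\abs z,\abs y)$ in $\HH$. If $d=\abs x$ and $\A$ is $SO(N)$-equivariant, it has a nontrivial radial solution.
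\end{prop}

\begin{proof}
Apply Theorem \ref{attained} with $G=SO(2)\times SO(N-2)$ and $\chi(\e^{is},R)=\e^{iks}$, respectively with $G=SO(N)$ and $\chi=1$. Since $N\geq4$, every $x\neq0$ has an infinite orbit.
\end{proof}

For $k\geq1$, let $X_k$ be the space of all $u\in\dom$ satisfying \eqref{Xk}. It contains $\zeta(\abs z,\abs w,\abs t)\cos k(\theta-\varphi)$ for every smooth compactly supported $\zeta$ vanishing near $\{zw=0\}$.

A function $u\in X_k$ changes sign when $\theta$ is increased by $\pi/k$. By the first condition in \eqref{Xk}, the same holds for $\varphi$. Its Fourier frequencies in either angle are thus odd multiples of $k$, and on almost every circle
\begin{equation}\label{wirt}
k^2\int_0^{2\pi}\abs u^2d\theta\leq\int_0^{2\pi}\abs{\partial_\theta u}^2d\theta,\qquad
k^2\int_0^{2\pi}\abs u^2d\varphi\leq\int_0^{2\pi}\abs{\partial_\varphi u}^2d\varphi .
\end{equation}
Since $d\geq\abs z$, it follows that
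\begin{equation}\label{hardy}
\nor{u/d}_2\leq k^{-1}\nor{\nabla u}_2\qquad\text{for }u\in X_k.
\end{equation}
In particular $X_k\subset\HH$. So $X_k$ is the space $X$ of Section \ref{sec:var} for the group $G_k$ of the maps
$$
(z,w,t)\mapsto(\e^{i(s+j\pi/k)}z,\e^{is}w,Rt),\qquad s\in\R,\ j\in\Z,\ R\in O(N-4),
$$
and the character $\chi=(-1)^j$. We put $S_k=S_{X_k}$.

The next lemma lets us disregard the potentials when we compare two functions of $X_k$.

\begin{lem}\label{compare}
Let $\kappa>1$. For every large $k$ there is $S'>S_k$ with the following property. If $u\in X_k$, and some $f\in X_k$ satisfies
\begin{equation}\label{better}
\nor{\nabla f}_2\leq\nor{\nabla u}_2,\qquad\nor f_q^2\geq\kappa\nor u_q^2,
\end{equation}
then $Q(u)\geq S'\nor u_q^2$.
\end{lem}

\begin{proof}
Expanding $Q$ and using \eqref{hyp} and \eqref{hardy}, we obtain on $X_k$
$$
\abs{Q(u)-\nor{\nabla u}_2^2}\leq\eps_k\nor{\nabla u}_2^2,\qquad \eps_k=\frac{2M}k+\frac{M^2+\abs a}{k^2}.
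$$
Let $k$ be so large that $\kappa(1-\eps_k)>1+\eps_k$. Then
$$
Q(u)\geq\frac{1-\eps_k}{1+\eps_k}\,Q(f)\geq\frac{1-\eps_k}{1+\eps_k}\,\kappa\,S_k\nor u_q^2,
$$
and the last constant exceeds $S_k$.
\end{proof}

\begin{prop}\label{Sk}
For every large $k$, $S_k$ is attained.
\end{prop}

\begin{proof}
The $G_k$-orbit of $(z,w,t)$ is infinite if $(z,w)\neq0$, and also if $t\neq0$ and $N\geq6$. For $N\neq5$ we conclude at once by Theorem \ref{attained}.

Let $N=5$. The finite orbits other than $\{0\}$ are the pairs $\{(0,0,\pm t)\}$, and they lie in $U=\{t\neq0\}$. Let $u\in X_k$ have compact support in $U$. Since $u$ is even in $t$, the function $u^+=u\,\mathbf 1_{\{t>0\}}\in\dom$ carries half of $\nor u_q^q$ and half of $\nor{\nabla u}_2^2$. Choose $\tau$ so that the hyperplane $\{t=\tau\}$ bisects $\int\abs{u^+}^q$, and set
$$
f_\pm(z,w,t)=\sqrt2\,u^+(z,w,\tau\pm\abs t).
$$
Both functions belong to $X_k$, and
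$$
\nor{f_\pm}_q^2=2^{1-2/q}\nor u_q^2=2^{2/5}\nor u_q^2,\qquad
\nor{\nabla f_+}_2^2+\nor{\nabla f_-}_2^2=2\nor{\nabla u}_2^2 .
$$
So one of them satisfies \eqref{better} with $\kappa=2^{2/5}$. Lemma \ref{compare} gives \eqref{gap}, and Theorem \ref{attained} applies.
\end{proof}

\section{Aharonov--Bohm type potentials}\label{sec:AB}

The field $\A=\alpha(iz,0)/\abs z^2$ is homogeneous of degree $-1$ and satisfies \eqref{hyp} with $d=\abs z$ and $M=\abs\alpha$. With these choices \eqref{eqgen} is \eqref{eqAB}, so Propositions \ref{biradial} and \ref{Sk} apply as they stand. Here $\HH$ contains no radial function except $0$, because $\abs z^{-2}$ is not integrable on spheres centred at the origin.

If $\alpha\notin\Z$, the electric potential $a/\abs z^2$ may also be replaced by $a/\abs x^2$. Indeed, expanding $u\in\HH$ in a Fourier series in $\theta$ gives the inequality of \cite{LW},
$$
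\operatorname{dist}(\alpha,\Z)^2\int_{\R^N}\frac{\abs u^2}{\abs z^2}\leq\int_{\R^N}\abs{(i\nabla-\A)u}^2 .
$$
Hence \eqref{norm} still holds with $d=\abs z$, and all the proofs are unchanged.

\section{Symmetry breaking}\label{sec:break}

\begin{prop}\label{break}
For every large $k$, no minimizer for $S_k$ has a modulus which is invariant under all rotations of $z$.
\end{prop}

\begin{proof}
Let $u\in X_k\setminus\{0\}$, and suppose that $v=\abs u$ does not depend on $\theta$. By the first condition in \eqref{Xk}, it does not depend on $\varphi$ either. Set
$$
f=\sqrt2\,v\cos k(\theta-\varphi).
$$
Denote by $\langle\cdot\rangle$ the mean over $(\theta,\varphi)\in[0,2\pi]^2$, and by $\nabla'$ the gradient in the remaining variables $(\abs z,\abs w,t)$. From $\abs{\nabla'v}\leq\abs{\nabla'u}$ and \eqref{wirt} we get
$$
\big\langle\abs{\nabla f}^2\big\rangle=\abs{\nabla'v}^2+\frac{k^2v^2}{\abs z^2}+\frac{k^2v^2}{\abs w^2}
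\leq\Big\langle\abs{\nabla'u}^2+\frac{\abs{\partial_\theta u}^2}{\abs z^2}+\frac{\abs{\partial_\varphi u}^2}{\abs w^2}\Big\rangle=\big\langle\abs{\nabla u}^2\big\rangle
$$
away from $\{zw=0\}$. This set has codimension two, so it is removable for Sobolev functions. Thus $f\in X_k$ and $\nor{\nabla f}_2\leq\nor{\nabla u}_2$. On the other hand,
$$
\nor f_q^2=\kappa\nor u_q^2,\qquad\text{where}\quad
\kappa=\Big(\frac1{2\pi}\int_0^{2\pi}(2\cos^2s)^{q/2}\,ds\Big)^{2/q}.
$$
The constant $\kappa$ depends only on $N$. It is greater than $1$ by Jensen's inequality, because $q>2$ and $2\cos^2s$ is nonconstant with mean $1$. By Lemma \ref{compare}, $Q(u)>S_k\nor u_q^2$ for large $k$, so $u$ is not a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both \eqref{eq} and \eqref{eqAB} are instances of \eqref{eqgen}. Proposition \ref{biradial} with $k=0$ gives (i). With $k\geq1$ it gives (ii), since a rotation of $z$ by the angle $s$ multiplies the solution by $\e^{iks}$.

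For (iii), let $k$ be large. By Proposition \ref{Sk}, $S_k$ has a minimizer $u$, which we normalize so that it solves \eqref{eqgen}. Applying the second condition in \eqref{Xk} twice shows that $u$ is $\Z_k$-invariant. The rotations of $z$ which preserve $\abs u$ form a closed subgroup of $SO(2)$. By Proposition \ref{break} this subgroup is proper, hence finite.
\end{proof}

The finite group just found contains $\Z_{2k}$. As $k\to\infty$, part (iii) therefore yields infinitely many solutions with different moduli.

\begin{rem}\label{rem}\rm
There is a reason, besides brevity, for leaving the class of $\Z_k\times SO(N-2)$-invariant functions in (iii). In Section 6 of the arXiv version of \cite{AT}, the minimizers in that class are distinguished from the biradial ones through the identity $S^{r_1,r_2}_{0,a}=S^{\rm rad}_{0,a}$ between the biradial and the radial infimum for $A=0$. This identity fails for large $\abs a$. By \cite{Ter}, $S^{\rm rad}_{0,a}$ equals the Sobolev constant times $(1+4\abs a/(N-2)^2)^{(N-1)/N}$. By contrast, a biradial bump of height $1$ and width $\delta=\abs a^{-1/2}$ around the circle $\{\abs z=1,\ y=0\}$ has $Q$ of order $\delta^{N-3}$ and $\nor\cdot_q^q$ of order $\delta^{N-1}$. Hence $S^{r_1,r_2}_{0,a}\leq C\abs a^{1/N}$. The proof given above does not involve the radial level.
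\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} L. Abatangelo, S. Terracini, \emph{Solutions to nonlinear Schr\"odinger equations with singular electromagnetic potential and critical exponent}, J. Fixed Point Theory Appl. 10 (2011), 147--180. We refer to the version arXiv:1009.3386.

\bibitem{BW} T. Bartsch, M. Willem, \emph{Infinitely many nonradial solutions of a Euclidean scalar field equation}, J. Funct. Anal. 117 (1993), 447--460.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{Che} E. Chernysh, \emph{Entire nodal solutions with prescribed symmetry to Caffarelli--Kohn--Nirenberg equations}, arXiv:2511.11543.

\bibitem{Clapp} M. Clapp, \emph{Entire nodal solutions to the pure critical exponent problem arising from concentration}, J. Differential Equations 261 (2016), 3042--3060.

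\bibitem{CFS} M. Clapp, J. Faya, A. Salda\~na, \emph{Optimal pinwheel partitions for the Yamabe equation}, Nonlinearity 37 (2024).

\bibitem{CS10} M. Clapp, A. Szulkin, \emph{Multiple solutions to a nonlinear Schr\"odinger equation with Aharonov--Bohm magnetic potential}, NoDEA Nonlinear Differential Equations Appl. 17 (2010), 229--248.

\bibitem{CS13} M. Clapp, A. Szulkin, \emph{Multiple solutions to nonlinear Schr\"odinger equations with singular electromagnetic potential}, J. Fixed Point Theory Appl. 13 (2013), 85--102; arXiv:1212.5555.

\bibitem{Ding} W. Y. Ding, \emph{On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{DELL} J. Dolbeault, M. J. Esteban, A. Laptev, M. Loss, \emph{Magnetic rings}, J. Math. Phys. 59 (2018); arXiv:1801.03810.

\bibitem{EL} M. J. Esteban, P.-L. Lions, \emph{Stationary solutions of nonlinear Schr\"odinger equations with an external magnetic field}, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989, 401--449.

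\bibitem{LW} A. Laptev, T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108 (1999), 299--305.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

\bibitem{Lopes} O. Lopes, \emph{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations 124 (1996), 378--388.

\bibitem{MW} M. Musso, J. Wei, \emph{Nonradial solutions to critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, Int. Math. Res. Not. (2012), 4120--4162.

\bibitem{Pal} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.

\bibitem{Ter} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.

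\end{thebibliography}

\end{document}
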